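\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\tm}{t_{\mathrm{mean}}}
\newcommand{\tc}{t_{\mathrm{cov}}}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}

\title{A short proof of the architecture comparison for mean-level arithmetic\\ in stochastic reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A stochastic reaction network can store a number as the stationary mean of a species, and can add or multiply numbers stored in this way. Anderson and Moon recently compared two arrangements of such operations, the binary tree and the linear chain. They bounded the convergence times of both, and found that the tree has the smaller variance for sums but can have exponentially larger variance for products. In this paper, we give a short, self-contained proof of their entire comparison. All of the convergence-time bounds follow from one scalar inequality, obtained by coupling the network to a stationary copy. All of the variance results follow from one convolution identity. As a supplement, we show that the exponential disadvantage of the tree in computing $a^n$, previously known for $a\le 1/2$, holds for every $a>0$.
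\end{abstract}

\section{Introduction}

Chemical systems can represent numbers in several ways. Deterministic models use limiting concentrations~\cite{buisman,AJ}, and discrete stochastic models have mostly used final molecular counts~\cite{SCWB}. Anderson and Moon~\cite{AM} proposed using the stationary mean of a fluctuating species. Such a value has to be estimated by sampling. The quality of a network therefore depends on how long its first two moments take to settle, and on the size of the fluctuations that remain.

The main result of~\cite{AM} compares the binary tree with the linear chain in both respects, for sums and for products of $n$ inputs. It consists of Theorems 6.5, 6.6 and 6.8--6.10 and Theorems 6.12--6.14 there, and is summarized in Table~\ref{tab}. For addition, the original proof analyzes chains of identification modules and transfers the results through two lumping theorems. For multiplication, it treats the two architectures separately. Each requires one induction for the mean and another that carries three estimates at once, based on a seven-term expansion of the transient autocovariance.

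\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llcc}
\hline
Operation & Quantity & Binary tree & Linear chain\\
\hline
Sum & convergence times & $O(\log n+\log\frac1\varepsilon)$ & $O(n+\log\frac1\varepsilon)$\\
 & variance / mean & $\Theta(\sqrt{\log n})$ & $\Theta(\sqrt n)$\\
\hline
Product $a^n$ & convergence times & $O(n+\log\frac1\varepsilon)$ & $O(n+\log\frac1\varepsilon)$\\
 & variance, $a<1/2$ & $a^ne^{\Theta(n)}$ & $\Theta(a^n)$\\
 & variance, $a=1/2$ & $2^{-n}e^{\Theta(n)}$ & $O(n2^{-n})$\\
 & variance, $a>1/2$ & $\max\{a,a^2\}^ne^{\Theta(n)}$ & $O\big((a^2+a/2)^n\big)$\\
\hline
\end{tabular}
\caption{The comparison of~\cite{AM}. Precise statements and hypotheses appear in Section~\ref{sec:arch}.}
\label{tab}
\end{table}

In this paper, we prove all eight theorems without lumping and without computing any transient covariance. The main observation is the following. When the network is coupled to a stationary copy, the molecules on which the copies disagree form an immigration--death process with an \emph{integer-valued} birth intensity. Since $k\le k^2$ for integers $k$, the $L^2$ norm of this process obeys a linear estimate, just as its mean does. One number per species then controls the mean and the autocovariance at every lag, and it satisfies the same recursion for both operations and every tree shape.

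Several ingredients come from earlier work. The conditional Poisson description of an infinite-server queue with random input is classical~\cite{kingman,KBM,DGC}. The coupling is the split coupling of Kurtz~\cite{kurtz} and Anderson~\cite{anderson}. Writing the noise of a linear cascade as a sum of filtered contributions from its stages is customary in biophysics~\cite{TvO,SWBT}. The stationary covariance identity, the comparison of autocovariance with variance, and the variance recursions for products are taken from~\cite{AM}. We rederive them briefly and merge the cases treated there. No result of~\cite{AM} is assumed.

Section~\ref{sec:model} describes the networks, and Section~\ref{sec:one} proves two lemmas about a single species. Section~\ref{sec:arch} deduces the comparison, and Section~\ref{sec:disc} comments on the argument. Appendix~\ref{app}, which the main proof does not use, extends the variance comparison for products to all $a>0$.

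\section{Mathematical model and architectures}
\label{sec:model}

An \emph{architecture} is a finite rooted tree with $n\ge2$ leaves, called \emph{sources}, in which every other vertex has two children. Each vertex $v$ carries a species with copy number $X_v$, and the root $o$ is the output. The children of a non-source $v$ are always denoted by $u$ and $w$. We write $d_v$ for the distance from $v$ to $o$, and $h$ for the largest such distance.

A source is produced by $\emptyset\to X_v$ with rate constant $a_v>0$. All other rate constants equal one. Every species degrades by $X_v\to\emptyset$. A non-source is produced by $X_u\to X_u+X_v$ and $X_w\to X_w+X_v$ in an \emph{addition} network, and by $X_u+X_w\to X_u+X_w+X_v$ in a \emph{multiplication} network. Let $\circ$ stand for $+$ or $\times$ accordingly. Under mass-action kinetics, molecules have independent $\operatorname{Exp}(1)$ lifetimes. The birth intensity $\lambda_v$ and the value $\mu_v$ to be computed at $v$ are
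\[
\lambda_v=\mu_v=a_v\quad\text{at a source},\qquad
\lambda_v=X_u\circ X_w,\quad \mu_v=\mu_u\circ\mu_w\quad\text{otherwise}.
\]

The Markov chain $X=(X_v)$ can be built from the sources to the root, using fresh randomness at each vertex: given the upstream paths, the births at $v$ form a Poisson process with intensity $\lambda_v$. By induction, only finitely many reactions occur in a bounded time interval. The chain is irreducible, so it has at most one stationary distribution $\pi$.

The \emph{binary tree} has $n=2^m$ sources, all at depth $h=m$. The \emph{linear chain} combines sources $1$ and $2$ and then brings in one further source at each step. Its sources have depths $\ell_1=n-1$ and $\ell_i=n-i+1$ for $2\le i\le n$, so $h=n-1$.

Let $C_v(t)=\cov_\pi(X_v(0),X_v(t))$, regarded as an even function on $\R$, and let $V_v=C_v(0)$. As in~\cite{AM}, the convergence times are
\begin{align*}
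\tm(\varepsilon)&=\inf\{T\ge0:\ |\E[X_o(t)]-\mu_o|\le\varepsilon\text{ for all }t\ge T\},\\
\tc(\varepsilon)&=\inf\{T\ge0:\ |\cov(X_o(t),X_o(t'))-C_o(t'-t)|\le\varepsilon\text{ for all }t'\ge t\ge T\}.
\end{align*}

\section{Analysis of one species with random input}
\label{sec:one}

\subsection{Stationary moments}

Let $K$ denote convolution with the density of the difference of two independent $\operatorname{Exp}(1)$ variables:
\[
Kf(t)=\frac12\int_\R e^{-|t-s|}f(s)\,ds.
\]

\begin{lem}[Stationary autocovariance]\label{lem:stat}
The stationary distribution $\pi$ exists, and under it disjoint subtrees evolve independently. For every $v$, we have $\E_\pi[X_v]=\mu_v$ and
\begin{equation}\label{eq:cov}
C_v(t)=\mu_ve^{-|t|}+K\Gamma_v(t),\qquad
\Gamma_v=\begin{cases}
0&\text{at a source},\\
C_u+C_w&\text{for addition},\\
C_uC_w+\mu_w^2C_u+\mu_u^2C_w&\text{for multiplication}.
\end{cases}
\end{equation}
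Moreover,
\begin{equation}\label{eq:sandwich}
e^{-|t|}V_v\le C_v(t)\le V_v,
\end{equation}
and $\E_\pi[X_v^2]\le2\,\E_\pi[\lambda_v^2]<\infty$ at every non-source.
\end{lem}

\begin{proof}
Carry out the construction of Section~\ref{sec:model} on the whole time axis $\R$, and argue by induction from the sources. The inputs of $v$ are stationary, independent and square-integrable. Hence $\lambda_v$ is stationary and square-integrable, with mean $\mu_v$ and autocovariance $\Gamma_v$. Given $\lambda_v$, the number $X_v(t)$ of molecules alive at time $t$ is Poisson with mean
\[
M(t)=\int_0^\infty e^{-r}\lambda_v(t-r)\,dr .
\]
Thus $\E[X_v(t)]=\mu_v$, and Jensen's inequality gives $\E[X_v^2]=\E[M^2+M]\le\E[\lambda_v^2+\lambda_v]$. At a non-source $\lambda_v$ is an integer, so this is at most $2\,\E[\lambda_v^2]$. The construction commutes with time shifts and lifetimes are memoryless, so it yields a stationary version of the chain.

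Let $t>0$. Given $\lambda_v$, the numbers of molecules alive at both of the times $0$ and $t$, at $0$ but not $t$, and at $t$ but not $0$ are independent Poisson variables. The first has mean $e^{-t}M(0)$, which is therefore the conditional covariance of $X_v(0)$ and $X_v(t)$. Adding the covariance of the conditional means gives
\[
C_v(t)=\mu_ve^{-t}+\int_0^\infty\!\!\int_0^\infty e^{-r-r'}\,\Gamma_v(t+r-r')\,dr\,dr'.
\]
The same holds at $t=0$, and this is \eqref{eq:cov}. By induction, $C_v$ and $\Gamma_v$ are non-negative. Inserting $e^{-|t-s|}\ge e^{-|t|}e^{-|s|}$ into \eqref{eq:cov} now gives the left side of \eqref{eq:sandwich}. The right side is the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Finite-time moments}

Fix $p\in\{1,2\}$. For a process $Z$ on $[0,\infty)$, put $\tn{Z}=\sup_{t\ge0}e^{t/4}\|Z(t)\|_p$, where $\|\cdot\|_p$ is the $L^p$ norm.

\begin{lem}[Decay of a population with integer input]\label{lem:decay}
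Let $Y$ count a population which, given $Y(0)$ and a locally bounded random path $\kappa\ge0$, has Poisson births with intensity $\kappa$ and independent $\operatorname{Exp}(1)$ lifetimes. Then
\begin{equation}\label{eq:mean}
\E[Y(t)]=e^{-t}\E[Y(0)]+\int_0^te^{-(t-s)}\E[\kappa(s)]\,ds.
\end{equation}
If $\kappa$ is integer-valued, then $\tn{Y}\le2\|Y(0)\|_p+2\tn{\kappa}$.
\end{lem}

\begin{proof}
Conditionally, $Y(t)$ is the sum of a binomial number of initial survivors and an independent Poisson number of newcomers. Its conditional mean is
\[
M=e^{-t}Y(0)+\int_0^te^{-(t-s)}\kappa(s)\,ds,
\]
which proves \eqref{eq:mean}, and its conditional variance is at most $M$. So $\E[Y(t)^2]\le\E[M^2+M]$. The weights in $M$ have total mass one. Applying Jensen's inequality to $M^2$, and $k\le k^2$ to the integers averaged in $M$, we get
\[
\E[Y(t)^p]\le p\Big(e^{-t}\E[Y(0)^p]+\int_0^te^{-(t-s)}\E[\kappa(s)^p]\,ds\Big)
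\]
for $p=2$. For $p=1$ this is \eqref{eq:mean}. Since $\int_0^te^{-(t-s)}e^{-ps/4}\,ds\le2e^{-pt/4}$, it follows that $\tn{Y}^p\le p\|Y(0)\|_p^p+2p\tn{\kappa}^p$. Take $p$-th roots.
\end{proof}

\section{Architectures and their performance}
\label{sec:arch}

\subsection{Convergence times}

\begin{thm}[Convergence times for an arbitrary architecture]\label{thm:time}
Let $A=\max a_v$. Assume that $|\E[X_v(0)]-\mu_v|\le D_1$ for all $v$. For the statements about $\tc$, assume also that $\var(X_v(0))\le D_2$ for all $v$. There is an absolute constant $C$ such that the following hold for $0<\varepsilon\le1$.
\begin{enumerate}
\item[(a)] For addition, with any dependence among the initial copy numbers,
\[
\tm(\varepsilon)\le C\Big(h+\log\frac{1+D_1}{\varepsilon}\Big),\qquad
\tc(\varepsilon)\le C\Big(h+\log\frac{1+A+D_1+D_2}{\varepsilon}\Big).
\]
\item[(b)] For multiplication, with independent initial copy numbers,
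\[
\tm(\varepsilon)\le C\Big(n\log(2+A+D_1)+\log\frac1\varepsilon\Big),\qquad
\tc(\varepsilon)\le C\Big(n\log(2+A+D_1+D_2)+\log\frac1\varepsilon\Big).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Take $p=1$ and $R=D_1$ for the mean, and $p=2$ and $R=D_1+\sqrt{D_2}$ for the autocovariance. In both cases $\|X_v(0)\|_p\le\mu_v+R$. Put $B=5(1+A)+2R$.

\smallskip\noindent\textbf{Coupling.}
Draw $X^*(0)$ from $\pi$, independently of $X(0)$, and run both networks together, using fresh randomness at each vertex. With intensity $\min\{\lambda_v,\lambda_v^*\}$, a molecule of species $v$ is born in both copies, and these twins share one lifetime. With intensity $\kappa_v=|\lambda_v-\lambda_v^*|$, a molecule is born only in the copy whose intensity is larger. Each copy has the correct law, and $X^*$ is stationary.

Let $Y_v$ count the molecules of species $v$, in either copy, that have no twin. Then $|X_v-X_v^*|\le Y_v$ and $Y_v(0)=X_v(0)+X_v^*(0)$. The intensity $\kappa_v$ vanishes at sources and is an integer elsewhere, so Lemma~\ref{lem:decay} applies to $Y_v$.

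\smallskip\noindent\textbf{Recursion.}
Define
\[
s_v=\|X_v^*(0)\|_p,\qquad \delta_v=\tn{X_v-X_v^*},\qquad N_v=s_v+\delta_v,
\]
and note that $\|X_v(t)\|_p\le N_v$ for all $t$. As $\mu_v\le s_v$, we have $\|Y_v(0)\|_p\le2s_v+R$. Lemma~\ref{lem:decay} therefore gives
\[
N_v\le5s_v+2\tn{\kappa_v}+2R.
\]
At a source, $X^*_v(0)$ is Poisson with mean $a_v$, so $s_v\le1+A$ and $N_v\le B$. At a non-source, $s_v\le2\|\lambda_v^*(0)\|_p$ by Lemma~\ref{lem:stat}, and we claim that
\[
\|\lambda_v^*(0)\|_p+\tn{\kappa_v}\le N_u\circ N_w .
\]
For addition, this is the triangle inequality. For multiplication, the pairs $(X_u,X_u^*)$ and $(X_w,X_w^*)$ are independent, and
\[
\kappa_v\le|X_u-X_u^*|\,X_w+X_u^*\,|X_w-X_w^*|.
\]
So the left side of the claim is at most $s_us_w+\delta_uN_w+s_u\delta_w=N_uN_w$. For both operations, we conclude that
\begin{equation}\label{eq:key}
N_v\le10\,(N_u\circ N_w)+B.
\end{equation}
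Since $B\ge1$, induction on the tree gives $N_o\le21^hB$ for addition and $N_o\le11^{n-1}B^n$ for multiplication.

\smallskip\noindent\textbf{Conclusion.}
For $p=1$, we have $|\E[X_o(t)]-\mu_o|\le N_oe^{-t/4}$. For $p=2$ and $t'\ge t$, write $\Delta=X_o-X_o^*$. By the Cauchy--Schwarz inequality,
\begin{align*}
|\cov(X_o(t),X_o(t'))-C_o(t'-t)|&=|\cov(\Delta(t),X_o(t'))+\cov(X_o^*(t),\Delta(t'))|\\
&\le(\delta_oN_o+s_o\delta_o)e^{-t/4}\le N_o^2e^{-t/4}.
\end{align*}
This proves (b) and the second bound in (a).

The first bound in (a) must not involve $A$, and it follows from linearity. Let $e_v=\sup_{t\ge0}e^{t/2}|\E[X_v(t)]-\mu_v|$. Applying \eqref{eq:mean} to $X_v$ gives $e_v\le D_1$ at a source and $e_v\le D_1+2(e_u+e_w)$ elsewhere. Hence $e_o\le5^hD_1$.
\end{proof}

\begin{cor}[{\cite[Theorems 6.5, 6.8, 6.10 and 6.13]{AM}}]\label{cor:time}
In the setting of Theorem~\ref{thm:time}, let $D_1$ be bounded independently of $n$. For addition, $\tm(\varepsilon)$ is $O(\log n+\log\frac1\varepsilon)$ for the binary tree and $O(n+\log\frac1\varepsilon)$ for the linear chain. The same holds for $\tc(\varepsilon)$ if $A$ and $D_2$ are bounded as well. These conclusions persist when $D_1$ and $D_2$ grow polynomially in $n$.

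For multiplication with all $a_v$ equal to a fixed $a$, both architectures have $\tm(\varepsilon)=O(n+\log\frac1\varepsilon)$. The same holds for $\tc(\varepsilon)$ if $D_2$ is bounded.
\end{cor}

\begin{proof}
Substitute $h=\log_2n$ or $h=n-1$.
\end{proof}

Polynomial growth is needed to cover the hypothesis of~\cite[Theorem 6.8]{AM}. There, each $X_v(0)$ is a sum of at most $n$ auxiliary variables, each with mean within $D$ of the corresponding source mean and with variance at most $V$. This gives $D_1=nD$ and $D_2=n^2V$.

\subsection{Addition}

For integers $j,\ell\ge0$ and $t\ge0$, set
\[
g_j(t)=e^{-t}\sum_{k=0}^j\binom{j+k}{k}\frac{t^{j-k}}{2^{j+k}(j-k)!},\qquad
F_\ell=\frac{2\ell+1}{4^\ell}\binom{2\ell}{\ell}=\prod_{j=1}^\ell\Big(1+\frac1{2j}\Big).
\]

\begin{thm}[Stationary fluctuations of sums; cf.~{\cite[Theorems 6.6 and 6.9]{AM}}]\label{thm:add}
Consider an addition network whose sources have means $a_1,\dots,a_n$ and depths $\ell_1,\dots,\ell_n$. For $t\ge0$,
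\[
C_o(t)=\sum_{i=1}^na_i\sum_{j=0}^{\ell_i}g_j(t),\qquad V_o=\sum_{i=1}^na_iF_{\ell_i}.
\]
For the binary tree, $V_o/\mu_o=F_m\sim\frac2{\sqrt\pi}\sqrt{\log_2n}$. For the linear chain with $a_{\min}\le a_i\le a_{\max}$,
\[
\frac{2a_{\min}}{3a_{\max}}\sqrt n\le\frac{V_o}{\mu_o}\le\sqrt{2n}.
\]
\end{thm}

\begin{proof}
The recursion \eqref{eq:cov} is linear, so $C_o=\sum_v\mu_vK^{d_v}e^{-|\cdot|}$. By the definition of $K$, the function $K^je^{-|\cdot|}$ is twice the density of the difference of two independent $\operatorname{Gamma}(j+1,1)$ variables. Its value at $t\ge0$ is
\[
\frac{2e^{-t}}{(j!)^2}\int_0^\infty e^{-2s}s^j(s+t)^j\,ds=g_j(t),
\]
as one sees by expanding $(s+t)^j$. Source $i$ contributes $a_i$ to $\mu_v$ for exactly one vertex $v$ at each depth $0,\dots,\ell_i$. This gives the formula for $C_o$. The formula for $V_o$ follows because $g_0(0)=F_0$ and $g_j(0)=F_j/(2j+1)=F_j-F_{j-1}$ for $j\ge1$.

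Stirling's formula gives the asymptotics of $F_m$. Multiplying the inequalities $\frac{j+1}j\le(1+\frac1{2j})^2\le\frac{2j+1}{2j-1}$ gives $\sqrt{\ell+1}\le F_\ell\le\sqrt{2\ell+1}$. For the chain, we therefore have $V_o\le\sqrt{2n}\,\mu_o$ and $V_o\ge a_{\min}\sum_{k=1}^n\sqrt k\ge\frac23a_{\min}n^{3/2}$, while $\mu_o\le na_{\max}$.
\end{proof}

\subsection{Multiplication}

Let every source have the same mean $a>0$, so that $\mu_o=a^n$. Put $b=\max\{a,a^2\}$ and $q=a^2+a/2$.

\begin{thm}[Stationary fluctuations of products; cf.~{\cite[Theorems 6.12 and 6.14]{AM}}]\label{thm:mult}
There are constants $c,c'>0$, depending only on $a$, such that the following hold for all $t\ge0$.
\begin{enumerate}
\item[(a)] For the binary tree, once $n=2^m$ is large enough in terms of $a$,
\[
e^{-t}\,b^ne^{cn}\le C_o(t)\le(4b)^n.
\]
\item[(b)] For the linear chain and every $n\ge2$,
\[
\tfrac12e^{-t}\max\{a^n,a^{2n-1}\}\le C_o(t)\le c'\cdot\begin{cases}a^n,&a<1/2,\\ n2^{-n},&a=1/2,\\ q^n,&a>1/2.\end{cases}
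\]
\end{enumerate}
In particular, for $a\le1/2$ the variance of the tree exceeds that of the chain by a factor exponential in $n$.
\end{thm}

\begin{proof}
By \eqref{eq:sandwich}, it is enough to take $t=0$. There \eqref{eq:cov} reads $V_v=\mu_v+\int_0^\infty e^{-s}\Gamma_v(s)\,ds$.

(a) Index the species by their level $i$ above the sources, so that $\mu_i=a^{2^i}$. Lemma~\ref{lem:stat} gives $2\E_\pi[X_{i+1}^2]\le(2\E_\pi[X_i^2])^2$, and $2\E_\pi[X_0^2]=2(a+a^2)\le4b$. Hence $V_m\le\E_\pi[X_m^2]\le(4b)^n$.

For the lower bound, insert $C_i(s)\ge e^{-s}V_i$ into $\Gamma_{i+1}=C_i^2+2\mu_i^2C_i$ to get
\[
V_{i+1}\ge\mu_i^2+\mu_i^2V_i+\tfrac13V_i^2.
\]
Let $x_i=V_i/b^{2^i}>0$ and divide by $b^{2^{i+1}}$. The first term on the right becomes $1$ if $a\le1$, and the second becomes $x_i$ if $a\ge1$. For every $a$, then,
\[
x_{i+1}\ge\min\{1,x_i\}+\tfrac13x_i^2.
\]
The continuous function $\min\{1,x\}+x^2/3$ is strictly greater than $x$ on $(0,\infty)$. So $x_i$ increases and has no finite limit. Choose $k$ with $x_k\ge6$. Since $x_{i+1}/3\ge(x_i/3)^2$, we obtain $x_m\ge2^{n/2^k}$ for all $m\ge k$.

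(b) Now let $C_i$ and $V_i$ refer to the species that computes $a^i$. A source has autocovariance $ae^{-|s|}$, so $V_1=a$ and
\[
V_{i+1}=a^{i+1}+\tfrac12a^{2i+1}+\int_0^\infty e^{-s}(a^2+ae^{-s})\,C_i(s)\,ds.
\]
The integral lies between $0$ and $qV_i$. This gives the lower bound, and also
\[
V_n\le\sum_{i=1}^nq^{n-i}\big(a^i+\tfrac12a^{2i-1}\big).
\]
If $a>1/2$, then $q$ exceeds both $a$ and $a^2$, so the sum is $O(q^n)$. If $a\le1/2$, the sum is at most $2a^n\sum_{j<n}(a+\frac12)^j$, which gives the other two cases.
\end{proof}

For fixed $t$, these bounds contain the three cases of~\cite[Theorem 6.12]{AM} and the five cases of~\cite[Theorem 6.14]{AM}. Indeed, $b^n$ equals $a\cdot a^{2n-1}$, $1$ or $a^n$ according as $a>1$, $a=1$ or $a<1$, and
\[
q^n=a^n\Big(a+\frac12\Big)^n=a\cdot a^{2n-1}\Big(1+\frac1{2a}\Big)^n.
\]
This completes the proof of the comparison in Table~\ref{tab}.

\section{Discussion}
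\label{sec:disc}

Inequality \eqref{eq:key} explains why the convergence-time bounds depend on the operation. Up to a constant, the network applies its own arithmetic to the numbers $N_v$. Thus $\log N_o$ is controlled by the depth for a sum, and by the number of inputs for a product. Identity \eqref{eq:cov} plays the same role for fluctuations. It is linear for sums, so the variance depends only on the means and depths of the sources. For products it is affine along a chain but quadratic along a balanced tree, and the repeated squaring accounts for the reversal.

Neither lemma uses the shape of the tree, or the fact that all modules perform the same operation. They may therefore be useful for the mixed expressions proposed for study in~\cite{AM}. Networks that feed one species into both factors of a product would need a further idea, because the proofs rely on the independence of those factors.

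\begin{thebibliography}{99}

\bibitem{buisman} H.~J. Buisman, H.~M.~M. ten Eikelder, P.~A.~J. Hilbers and A.~M.~L. Liekens. Computing algebraic functions with biochemical reaction networks. \emph{Artificial Life} 15, 2009.

\bibitem{AJ} D.~F. Anderson and B. Joshi. Chemical mass-action systems as analog computers: implementing arithmetic computations at specified speed. \emph{Theoretical Computer Science}, 2025.

\bibitem{SCWB} D. Soloveichik, M. Cook, E. Winfree and J. Bruck. Computation with finite stochastic chemical reaction networks. \emph{Natural Computing} 7, 2008.

\bibitem{AM} D.~F. Anderson and S. Moon. Mean-level arithmetic computation via stochastic reaction networks. arXiv:2611.11069, 2026.

\bibitem{kingman} J.~F.~C. Kingman. \emph{Poisson Processes}. Oxford University Press, 1993.

\bibitem{KBM} D.~T. Koops, O.~J. Boxma and M.~R.~H. Mandjes. Networks of $\cdot/G/\infty$ queues with shot-noise-driven arrival intensities. \emph{Queueing Systems} 86:301--325, 2017.

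\bibitem{DGC} J. Dean, A. Ganesh and E. Crane. Functional large deviations for Cox processes and $Cox/G/\infty$ queues, with a biological application. \emph{Annals of Applied Probability} 30:2465--2490, 2020.

\bibitem{kurtz} T.~G. Kurtz. Representation and approximation of counting processes. In \emph{Advances in Filtering and Optimal Stochastic Control}. Springer, 1982.

\bibitem{anderson} D.~F. Anderson. An efficient finite difference method for parameter sensitivities of continuous time Markov chains. \emph{SIAM Journal on Numerical Analysis} 50, 2012. arXiv:1109.2890.

\bibitem{TvO} M. Thattai and A. van Oudenaarden. Attenuation of noise in ultrasensitive signaling cascades. \emph{Biophysical Journal} 82, 2002.

\bibitem{SWBT} T.~R. Sokolowski, A.~M. Walczak, W. Bialek and G. Tka\v{c}ik. Extending the dynamic range of transcription factor action by translational regulation. arXiv:1507.02562, 2015.

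\end{thebibliography}

\appendix

\section{The reversal for every input value}
\label{app}

For $a>1/2$, the bounds of~\cite{AM} leave the order of the two variances undecided, although the simulations there favor the chain. We settle this for large $n$. The method is the familiar one of bounding a positive operator through a test function, as in the Schur test. Here the test function for the chain is built from the moments of the tree.

\begin{thm}[Exponential separation for all $a$]
For every $a>0$ there is $c''>0$ such that, for all large $n=2^m$, the stationary variance of the binary tree computing $a^n$ is at least $e^{c''n}$ times that of the linear chain.
\end{thm}

\begin{proof}
Let $G_i=C_i+\mu_i^2$ at level $i$ of the tree, and let $H_i$ be the corresponding function for the species of the chain that computes $a^i$. With $\varphi(t)=a^2+ae^{-|t|}$, identity \eqref{eq:cov} gives $G_0=H_1=\varphi$ and
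\[
G_{i+1}=\mu_{i+1}e^{-|\cdot|}+K(G_i^2),\qquad H_{i+1}=a^{i+1}e^{-|\cdot|}+K(\varphi H_i).
\]
Put $\Lambda=G_m(0)^{1/n}$. By Theorem~\ref{thm:mult}(a) and its proof, $b+2\delta\le\Lambda\le4b$ for large $m$, where $\delta>0$ depends only on $a$. Define
\[
\psi=\prod_{i=1}^m\big(G_i/G_i(0)\big)^{2^{-i}}.
\]
By \eqref{eq:sandwich}, $e^{-|t|}\le\psi(t)\le1$.

Since $G_m^{2^{-m}}\le\Lambda$, we have
\[
\varphi\prod_{i=1}^mG_i^{2^{-i}}\le\Lambda\prod_{i=0}^{m-1}(G_i^2)^{2^{-i-1}}.
\]
The exponents $2^{-i-1}$ sum to less than one, and $K$ averages against a probability density. So H\"older's inequality applies. Using $K(G_i^2)\le G_{i+1}$ for $i\ge1$ and $K(G_0^2)=G_1-a^2e^{-|\cdot|}$, we obtain
\[
K(\varphi\psi)(t)\le\Lambda\psi(t)\Big(1-\frac{a^2e^{-|t|}}{G_1(t)}\Big)^{1/2}\le\Lambda\psi(t)-\gamma e^{-2|t|},\qquad \gamma=\frac{a^2b}{2G_1(0)}.
\]
The function $K\varphi$ is bounded and tends to $a^2\le b$ as $|t|\to\infty$. Hence some $\eta>0$, depending only on $a$, satisfies $\eta(K\varphi(t)-b-\delta)\le\gamma e^{-2|t|}$ for all $t$. With $\theta=\eta\delta/(1+\eta)$, it follows that
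\[
K\big(\varphi(\psi+\eta)\big)\le\Lambda\psi+\eta(\Lambda-\delta)\le(\Lambda-\theta)(\psi+\eta).
\]
As $\Lambda-\theta\ge a$, induction on $i$ gives $H_i\le\frac{1+a}{\eta}\,i\,(\Lambda-\theta)^i(\psi+\eta)$. The variance of the chain is therefore at most
\[
H_n(0)\le\frac{(1+a)(1+\eta)}{\eta}\;n\Big(1-\frac{\theta}{4b}\Big)^n\Lambda^n.
\]
The variance of the tree is $\Lambda^n-a^{2n}$, which is at least $\Lambda^n/2$ for large $n$.
\end{proof}

\end{document}
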